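\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmAp}{Theorem A'}
\newtheorem*{ThmBp}{Theorem B'}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hf}{\hat f}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Eigenvaluations on a finite tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Favre and Jonsson proved that the asymptotic attraction rate of a fixed point germ in $\C^2$, or of a polynomial map at infinity, is a quadratic integer. They also constructed invariant plurisubharmonic functions and rigid models. We give short, self-contained proofs of these results. We work on a single resolution of the map, whose finite dual graph replaces the valuative tree.
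\end{abstract}

\maketitle

\section*{Introduction}

This paper gives new proofs of the five main theorems of Favre and Jonsson in~\cite{FJ07}. They concern a map $f$ in one of two settings. In the \emph{local} case, $f$ is a holomorphic germ fixing the origin of $\C^2$, and $c(f)$ is its order of vanishing there. In the \emph{affine} case, $f$ is a polynomial map of $\C^2$. We always assume that $f$ is \emph{dominant}: its Jacobian determinant $Jf$ is not identically zero.

The sequence $c(f^n)$ is supermultiplicative and $\deg f^n$ is submultiplicative, so we may define
\[
 c_\infty=\lim c(f^n)^{1/n},\qquad d_\infty=\lim(\deg f^n)^{1/n}.
\]
A \emph{quadratic integer} is a root of $t^2+at+b$ with $a,b\in\Z$. We begin with the local statements.

\begin{ThmA}
The number $c_\infty$ is a quadratic integer, and for some $\delta\in(0,1]$ we have $\delta c_\infty^n\le c(f^n)\le c_\infty^n$ for all $n\ge1$.
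\end{ThmA}

\begin{ThmB}
Suppose $c_\infty>1$. Near the origin there is a plurisubharmonic (psh) function $u$, with $C\log\|\cdot\|\le u\le C^{-1}\log\|\cdot\|$ for some $C\ge1$, such that $c_\infty^{-n}u\circ f^n$ decreases to a psh function $u_\infty\not\equiv-\infty$. The limit satisfies $u_\infty\circ f=c_\infty u_\infty$.
\end{ThmB}

At infinity, \emph{skew products} $(P(x),Q(x,y))$ play a special role. Conjugacy is always by a polynomial automorphism.

\begin{ThmAp}
The number $d_\infty$ is a quadratic integer. If $d_\infty>1$, exactly one of the following holds:
\begin{itemize}
\item[(a)] for some $C\ge1$ we have $d_\infty^n\le\deg f^n\le Cd_\infty^n$ for all $n\ge1$;
\item[(b)] $f$ is conjugate to a skew product with $d_\infty=\deg P=\deg_yQ>\deg_yQ(x_0,y)$ for some $x_0\in\C$.
\end{itemize}
\end{ThmAp}

\begin{ThmBp}
Suppose $d_\infty>1$ and $f$ is not conjugate to a skew product. There is a psh function $U\ge0$ on $\C^2$, with $C^{-1}\log\|\cdot\|\le U\le C\log\|\cdot\|$ near infinity for some $C\ge1$, such that $d_\infty^{-n}U\circ f^n$ decreases to a psh function $U_\infty\not\equiv0$. The limit satisfies $U_\infty\circ f=d_\infty U_\infty$, so that $f^*dd^cU_\infty=d_\infty\,dd^cU_\infty$.
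\end{ThmBp}

The last result is local again. A germ is \emph{rigid} if its critical set lies in a totally invariant curve with normal crossings.

\begin{ThmC}
Suppose $c_\infty>1$. There are a composition of point blowups $\pi:X\to(\C^2,0)$ and a point $p\in\pi^{-1}(0)$ at which $\hf=\pi^{-1}\circ f\circ\pi$ is holomorphic, fixes $p$, and is rigid.
\end{ThmC}

The original proofs study the action of $f$ on the valuative tree~\cite{FJ04}, an infinite real tree made of all normalized valuations. They produce a fixed point, possibly an end of the tree, then a basin of attraction, and then normal forms from the classification of rigid germs. At infinity they also require key polynomials and the Line Embedding Theorem.

The closest earlier work is Jonsson's~\cite{Jo}, which has the simplest proofs of Theorems~A and~A' known to us. It dispenses with rigid germs, but keeps the valuative trees, the dynamics on them, and a separate treatment of ends. Shibata's recent extension of Theorem~A to all two-dimensional regular local rings~\cite{Sh} follows that route. Gignac and Ruggiero~\cite{GR14,GR21} obtain finer local results from the global dynamics on valuation spaces. Dang--Favre~\cite{DF} and Abboud~\cite{Ab} treat other affine varieties by spectral theory on infinite-dimensional spaces of divisor classes.

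\smallskip
Our approach rests on the observation that a true fixed point is not needed. Choose one modification that resolves $f$, with no condition on the iterates. Pushing a monomial valuation forward and retracting it onto the dual graph defines a continuous selfmap of a finite tree, which has a fixed point $\nu$. Since the retraction discards information, one might expect $\nu$ to say little about $f^n$. However, information is lost at $\nu$ only when $f$ contracts a boundary curve to a smooth point of the boundary, and then $f$ is automatically holomorphic at that point (Lemma~\ref{L-lift}). So $\nu$ controls all iterates, and Theorem~A follows.

At infinity we use the same argument on a subtree. An explicit divisor compares $\nu$ with the degree. When the comparison fails, Riemann--Roch produces a locally nilpotent derivation, and hence a skew product. The functions $u$ and $U$ are upper envelopes of the normalized iterates, and Cauchy's inequality for one coefficient shows that their limits are nontrivial. We neither use nor reprove the lists of normal forms in~\cite{FJ07}.

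Several ideas are borrowed. From~\cite{FJ07} come the search for an eigenvaluation, the functions $A$ and $\alpha$, the Jacobian inequality and the conditions defining the subtree at infinity. So does the use of fixed and periodic points on an invariant curve, and of continued fractions (credited there to Mollin). Integrality via the value group is from~\cite{Jo}. Retractions and dual divisors are standard tools, see~\cite{Jo,GR21}, and compositions of the dynamics with a retraction occur in~\cite{FJ07,GR21}. No result of these papers is used. Beyond textbook material we need only Rentschler's theorem on derivations and two classical facts on rational maps of $\P^1$, all stated where they are used.

\smallskip
Sections~\ref{S-back}--\ref{S-eigen} treat both settings together and end with Theorem~A. Section~\ref{S-rigid} proves Theorem~C and is not used afterwards. Section~\ref{S-green} proves Theorem~B, and Section~\ref{S-affine} proves Theorems~A' and~B'.

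\section{Background}\label{S-back}

\subsection{Models}
In the local case, let $R=\C\{x,y\}$, let $X_0$ be the blowup of $\Spec R$ at the origin, and let $L$ be its exceptional curve. (For Theorem~A one may equally take $R=\C[[x,y]]$.) In the affine case, let $R=\C[x,y]$ and $X_0=\P^2$, and let $L$ be the line at infinity. Write $K$ for the fraction field of $R$.

A \emph{model} $X$ is obtained from $X_0$ by finitely many blowups of points above $L$. We denote by $\pi$ its projection to $\Spec R$ or $\P^2$, and by $\hf:X\dashrightarrow X$ the lift of $f$. We keep the letter $L$ for the pullback of $L$ to $X$, and write $|L|$ for its support. The \emph{boundary} $D$ is $|L|$, together with, in the local case, the strict transforms of the curves that $f$ contracts to the origin.

A model is \emph{good} if $D$ has simple normal crossings and $f$ lifts to a morphism $X\to X_0$. Good models exist by resolution, and they stay good under further blowups. On a good model the dual graph of $D$ is a tree. The pullback $f^*L$ of $L$ under $X\to X_0$ is supported in $D$, and in the local case its support is all of $D$. The singular points of $D$ are called \emph{nodes}, and its other points are \emph{free}.

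\subsection{Valuations}
Our valuations are real valued on $K^*$, trivial on $\C^*$ and, in the local case, nonnegative on $R$. A valuation $\nu$ has a center on each model. For a divisor $G$, let $\nu(G)$ be the value of $\nu$ on a local equation of $G$ at that center. Thus
\[
 \nu(L)=\min\{\nu(x),\nu(y)\}\quad\text{or}\quad \nu(L)=-\min\{0,\nu(x),\nu(y)\}
\]
in the local and affine case, respectively. We say that $\nu$ is \emph{centered} if $\nu(L)>0$.

Let $z,w\in K$ be local coordinates at a point. The \emph{monomial valuation} with weights $(s,t)$ sends $\sum a_{ij}z^iw^j$ to $\min\{si+tj: a_{ij}\neq0\}$. The coordinates are \emph{adapted} if $D\subset\{zw=0\}$ near the point.

\subsection{The skeleton}\label{S-skel}
Suppose $D$ has simple normal crossings. Its \emph{skeleton} $\Sigma$ consists of the positive multiples of $\ord_E$, for the components $E$ of $D$, and of the monomial valuations with positive weights in adapted coordinates at the nodes. The numbers $\nu(E)$ identify $\Sigma$ with the cone over the dual graph, minus its apex. For each $\phi\in K^*$, the function $\nu\mapsto\nu(\phi)$ is continuous on $\Sigma$. We call $\nu\in\Sigma$ \emph{irrational} if it has two incommensurable weights, and \emph{rational} otherwise.

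The \emph{retraction} of a centered valuation $\mu$ is the element $r(\mu)\in\Sigma$ that agrees with $\mu$ on every component of $D$. We have
\begin{equation}\label{e-retr}
 r(\mu)\le\mu\quad\text{on $R$}.
\end{equation}
Indeed, near the center of $\mu$, an element of $R$ is a Laurent monomial in the equations of $D$ times a regular function, and the value of a regular function is at least the least value of its monomials. Moreover $r(\mu)=\mu$ if the center of $\mu$ is a curve, or if $r(\mu)$ is irrational. In the latter case distinct monomials have distinct values, so they cannot cancel.

Blowing up a node subdivides an edge and changes neither $\Sigma$ nor $r$. By Euclid's algorithm, finitely many such blowups turn any rational $\nu\in\Sigma$ into a multiple of some $\ord_E$. Blowing up a free point of $E=\{z=0\}$ adds an edge, which consists of the monomial valuations in $(z,w)$ with weights $0\le t\le s$, $s>0$. All this also applies with $|L|$ in place of $D$.

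\section{Action on the skeleton}\label{S-action}

Since $f$ is dominant, $f^*$ is injective on $R$ and extends to $K$. We put $(f_*\nu)(\phi)=\nu(f^*\phi)$. Fix a good model $X$.

\begin{Lemma}\label{L-cont}
For every divisor $G$ on $X$, the function $\nu\mapsto(f_*\nu)(G)$ is continuous on $\Sigma$.
\end{Lemma}

\begin{proof}
As $X$ is projective over $R$ or over $\C$, the divisor $G$ is a difference of two divisors $G'$ for which $\cO_X(-G')$ is generated by finitely many global sections $\phi_j\in K$. For such a divisor, $(f_*\nu)(G')=\min_j\nu(f^*\phi_j)$.
\end{proof}

The next lemma is what allows us to work on one model.

\begin{Lemma}\label{L-lift}
Let $E$ be a component of $|L|$ such that $f_*\ord_E$ is centered but does not belong to $\Sigma$. Then $\hf$ is holomorphic at every free point $p\in E$, and $\hf^{-1}|L|=E$ near $p$.
\end{Lemma}

\begin{proof}
Let $X_0\leftarrow X_1\leftarrow\dots\leftarrow X$ be the blowups defining $X$. We show by induction on $m$ that $f$ lifts to a holomorphic germ $(X,p)\to X_m$ under which the preimage of $|L|$ is $E$. For $m=0$ this holds because $f^*L$ contains $E$ and is supported in $D$, and $p$ is free.

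Suppose it holds for $m$, and let $q\in X_m$ be the image of $p$. We may assume that $X_{m+1}$ is the blowup of $q$. Let $z$ be an equation of $E$ at $p$. Choose coordinates at $q$ in which $|L|$ is $\{z'=0\}$ or $\{z'w'=0\}$. Then
\[
 f^*z'=z^ke,\qquad f^*w'=z^lh,
\]
where $k\ge1$, $e$ is a unit and $h|_E\not\equiv0$. It suffices to show that these two functions generate a principal ideal. This is clear if $l\ge k$ or if $h$ is a unit.

Otherwise $l<k$ and $h(p)=0$, and in particular $|L|$ is smooth at $q$. The monomials $z'^iw'^j$ with a given value of $N=ki+lj$ pull back to $z^Ne^ih^j$. The functions $e^ih^j|_E$ vanish at $p$ to distinct orders, so they cannot cancel. Hence $f_*\ord_E$ is the monomial valuation in $(z',w')$ with weights $(k,l)$. Since $l<k$, it lies on the edge created by blowing up $q$, and therefore in $\Sigma$. This is a contradiction.
\end{proof}

\section{Eigenvaluations}\label{S-eigen}

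\subsection{The fixed point}
\begin{Thm}\label{T-eigen}
Let $X$ be a good model, and let $T\subset\Sigma$ be the cone over a nonempty closed connected subset of the dual graph. Suppose that $f_*\nu$ is centered and $r(f_*\nu)\in T$ for all $\nu\in T$. Then there are a centered $\nu\in T$ and a quadratic integer $\lambda>0$ such that $r(f_*\nu)=\lambda\nu$ and
\begin{equation}\label{e-iter}
 (f^n_*\nu)(L)=\lambda^n\nu(L)\quad\text{for all $n\ge0$}.
\end{equation}
After blowing up nodes and rescaling $\nu$, one of the following holds:
\begin{itemize}
\item[(i)] $\nu$ is irrational and $f_*\nu=\lambda\nu$;
\item[(ii)] $\nu=\ord_E$, $f_*\nu=\lambda\nu$, and $\hf$ induces a nonconstant rational map $g:E\to E$;
\item[(iii)] $\nu=\ord_E$, the map $\hf$ contracts $E$ to a free point $p\in E$ and is holomorphic there, and $\hf^*E=\lambda E$ near $p$.
\end{itemize}
\end{Thm}

\begin{proof}
By Lemma~\ref{L-cont}, $r\circ f_*$ induces a continuous selfmap of the set of rays in $T$. This set is a finite tree, hence a retract of a disk, so Brouwer's theorem gives $\nu\in T$ and $\lambda>0$ with $r(f_*\nu)=\lambda\nu$. In particular $\nu$ is centered.

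The value group $\Gamma$ of $\nu$ is generated by the numbers $\nu(E)$, of which at most two are nonzero. Since $\lambda\nu(E)=(f_*\nu)(E)\in\Gamma$, multiplication by $\lambda$ preserves $\Gamma\simeq\Z$ or $\Z^2$. Thus $\lambda$ is a quadratic integer.

If $\nu$ is irrational, then $f_*\nu=r(f_*\nu)$ and we are in case~(i). Otherwise we may assume $\nu=\ord_E$. Then $f_*\nu$ takes the value $\lambda$ on $E$ and vanishes on the other components of $D$, so its center is either $E$ or a free point $p\in E$. The first alternative is case~(ii). In the second, $f_*\nu\notin\Sigma$, and Lemma~\ref{L-lift} gives case~(iii).

Formula~\eqref{e-iter} is clear in cases~(i) and~(ii). In case~(iii), $\hf$ fixes $p$ and $L$ is a multiple of $E$ near $p$, so $\hf^{n*}L=\lambda^nL$ there.
\end{proof}

\subsection{Proof of Theorem A}
In the local case, $(f_*\nu)(L)=\nu(f^*L)>0$ for every $\nu\in\Sigma$. So Theorem~\ref{T-eigen} applies with $T=\Sigma$. We claim that there is a constant $C$ with
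\[
 \nu(L)\ord_0\phi\le\nu(\phi)\le C\ord_0\phi\quad\text{for all $\phi\in R$}.
\]
The first inequality is clear. For the second, blowing up a point where a function has order $m$ produces points where its pullback has order at most $2m$. If $X$ is obtained by $N$ blowups and $\nu$ has weights $(s,t)$, we can therefore take $C=2^N\max\{s,t\}$.

Apply this to the components of $f^n$. By~\eqref{e-iter} we get $\nu(L)c(f^n)\le\lambda^n\nu(L)\le Cc(f^n)$. Hence $c_\infty=\lambda$, and Theorem~A holds with $\delta=\nu(L)/C$.\qed

\section{Rigidification}\label{S-rigid}

We now prove Theorem~C. Consider the branches of $\{Jf=0\}$ and those of their images that are curves. Choose the good model $X$ so that the strict transforms of these curves are pairwise disjoint and form a simple normal crossings divisor with $|L|$. Take $\nu$ and $\lambda=c_\infty>1$ from Theorem~\ref{T-eigen}. By the chain rule, wherever $\hf$ is holomorphic its critical set lies in $|L|\cup\{Jf\circ\pi=0\}$.

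\subsection{The contracted case}
In case~(iii), $\hf$ is already rigid at $p$. This is clear if no branch of $\{Jf=0\}$ passes through $p$, since $\hf^{-1}E=E$. Otherwise there is exactly one such branch $V=\{w=0\}$. It is not contracted by $f$, because $p$ is free. Its image passes through $p$, so it equals $V$ by the choice of $X$.

Let $E=\{z=0\}$. Write $f^*z=z_1^\lambda$, where $z_1/z$ is a unit, and $f^*w=\psi(z_1,w)$. Then $\partial\psi/\partial w$ vanishes only on $E\cup V$, so it is $z_1^kw^l$ times a unit. As $\psi(z_1,0)=0$, the function $\psi$ is $z_1^kw^{l+1}$ times a unit. Thus $E\cup V$ is totally invariant.

\subsection{The divisorial case}
For the other two cases we use \emph{standard coordinates}, obtained from $(x,y)$ by the substitutions $(z,w)\mapsto(z,w/z-a)$ and $(z,w)\mapsto(z/w,w)$, up to order. In such coordinates $\pi$ is polynomial, and $|L|\subset\{zw=0\}$ near the base point. So it is enough to find standard coordinates such that
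\begin{itemize}
\item[$(*)$] $f^*z$, $f^*w$ and $Jf$ are monomials times units, and the exponents of $f^*z$ and $f^*w$ form a nonnegative matrix with nonzero determinant.
\end{itemize}
Indeed, $\hf$ is then holomorphic and fixes the base point, and $\{zw=0\}$ is totally invariant and contains the critical set.

In case~(ii), $\lambda\ge2$ is an integer. A nonconstant rational map of $\P^1$ has a fixed point with nonzero multiplier: this is obvious in degree one, and in higher degree see~\cite[Corollary~12.7]{Mi}. Let $p$ be such a point for $g$, with standard coordinates $(z,w)$ in which $E=\{z=0\}$. Blowing up $N$ times along $E$ gives standard coordinates $(z',w)$ with $z=z'w^N$.

Let $\phi\in K^*$ have order $i$ along $E$, and let $j$ be the order of $(\phi/z^i)|_E$ at $p$. For $N$ large, $\phi$ equals $z'^iw^{Ni+j}$ times a unit. This applies to $Jf$, to $f^*w$ with $(i,j)=(0,1)$, and to $f^*z$ with $i=\lambda$ and some $j\in\Z$. Up to units, we get
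\[
 f^*z'=z'^{\lambda}w^{N(\lambda-1)+j},\qquad f^*w=w,
\]
so $(*)$ holds for $N$ large.

\subsection{The irrational case}
In case~(i), after blowing up nodes, $\nu$ lies on an edge of the dual graph of $|L|$. This is part of an edge that was created by blowing up a smooth point $p\in E=\{z=0\}$ of $|L|$ on an earlier model $Y$. After rescaling, $\nu$ is thus monomial with weights $(1,t)$, $0<t<1$, in standard coordinates $(z,w)$ at $p$. Let $\phi\in R$ be a reduced equation of the germ $\pi(\{w=0\})$, and put $k=\ord_E\phi$, so that $\nu(\phi)=k+t$.

\begin{Lemma}\label{L-pos}
In the basis $(1,k+t)$ of $\Gamma=\Z+\Z t$, multiplication by $\lambda$ has a nonnegative matrix $M$.
\end{Lemma}

\begin{proof}
Let $G\ge kE$ be the exceptional part of $\div\phi$ on $Y$. Then $G\cdot E=-1$, and $G$ is orthogonal to the other exceptional curves. Let $\psi\in R\setminus\{0\}$ have strict transform $V$. From $G\cdot\div\psi=0$ we get
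\[
 \ord_E\psi=G\cdot V\ge k\,(E\cdot V).
\]
Write $\nu(\psi)=i+jt$. Then $i\ge\ord_E\psi$. Also $j\le E\cdot V$, because $\psi$ contains a monomial $z^{\ord_E\psi}w^l$ with $l\le E\cdot V$. So $i\ge kj$, that is, $\nu(\psi)\in\N+\N(k+t)$. Now apply this to $\psi=f^*\phi$ and to $\psi=f^*\xi$, where $\xi$ is a generic linear form, for which $\nu(\xi)$ is a positive integer.
\end{proof}

Run Euclid's algorithm on the basis $(1,k+t)$, at each step subtracting the smaller element from the larger. After $k$ steps we reach $(1,t)$. The later bases are the weights of $\nu$ in standard coordinates $(z_n,w_n)$ at its centers under successive blowups.

In infinitely many of these bases the matrix of $\lambda$ is again $M$. This is trivial if $\lambda\in\Z$. Otherwise let $\theta=k+t$, and write $\lambda=a+b\theta$ and $\lambda\theta=c+d\theta$, where $b,c>0$ by Lemma~\ref{L-pos}. Then $b\theta^2+(a-d)\theta-c=0$, so the conjugate $\theta'$ is negative. There are finitely many quadratic irrationals of given discriminant with $\theta>0>\theta'$. Each step replaces the ratio $\theta$ by $\theta-1$ or by $\theta/(1-\theta)$, and so preserves this set. It is injective there, since the new conjugate is less than $-1$ exactly in the first case. Hence the ratio of the basis is periodic, and so is the matrix.

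A Laurent monomial in $(z,w)$ of positive value has nonnegative exponents in $(z_n,w_n)$ for $n$ large. Since a power series is a finite sum of monomials times units, any given element of $K^*$ becomes a Laurent monomial in $(z_n,w_n)$ times a unit. Apply this to $Jf$, $f^*z$ and $f^*w$. It then also holds for $f^*z_n$ and $f^*w_n$. As $f_*\nu=\lambda\nu$, their exponents form the matrix of $\lambda$ in the basis $(\nu(z_n),\nu(w_n))$. For suitable large $n$ this matrix is $M$, and $(*)$ holds. This proves Theorem~C.\qed

\section{Proof of Theorem B}\label{S-green}

We use the following lower bound, which is valid in both settings and is proved at the end of the section.

\begin{Lemma}\label{L-lower}
Let $\nu$ and $\lambda$ be as in Theorem~\ref{T-eigen}, with $\lambda>1$. In the affine case assume that $\deg f^n=O(\lambda^n)$. Put $k=\min\{\nu(x),\nu(y)\}$. There are a constant $C$ and, for all small $\rho>0$, compact sets $S_\rho\subset\C^2$ such that
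\[
 \max_{S_\rho}\lambda^{-n}\log\|f^n\|\ge k\log\rho-C\quad\text{for all $n\ge0$}.
\]
In the local case, $S_\rho$ tends to the origin as $\rho\to0$.
\end{Lemma}

Let $\lambda=c_\infty>1$. Then $df_0$ is nilpotent, so after a linear change of coordinates $f$ maps the unit ball $B$ into itself. The Schwarz lemma and Theorem~A give
\[
 \lambda^{-n}\log\|f^n\|\le\lambda^{-n}c(f^n)\log\|\cdot\|\le\delta\log\|\cdot\|\quad\text{on $B$}.
\]
Let $u$ be the upper semicontinuous regularization of $\sup_{n\ge0}\lambda^{-n}\log\|f^n\|$. It is psh, and $\log\|\cdot\|\le u\le\delta\log\|\cdot\|$. It equals the supremum almost everywhere, and preimages of null sets under $f$ are null. So $u\circ f\le\lambda u$ almost everywhere, hence everywhere.

The functions $\lambda^{-n}u\circ f^n$ therefore decrease to a limit $u_\infty$ with $u_\infty\circ f=\lambda u_\infty$. They are upper semicontinuous and dominate $\lambda^{-n}\log\|f^n\|$. By Lemma~\ref{L-lower} and compactness, $u_\infty\ge k\log\rho-C$ at some point of $S_\rho\subset B$. This proves Theorem~B.\qed

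\begin{proof}[Proof of Lemma~\ref{L-lower}]
Let $\xi$ be a generic linear form, so that $\nu(\xi)=k$. By Cauchy's inequality, it suffices to find a coefficient of $\xi\circ f^n$ of weight $k\lambda^n$ and of modulus at least $\exp(-C\lambda^n)$.

In case~(i), let $\nu$ have weights $(s,t)$ in $(z,w)$, and put $S_\rho=\pi\{|z|=\rho^s,\ |w|=\rho^t\}$. Each $\phi\in K^*$ has a unique leading term $az^iw^j$, characterized by $\nu(\phi/az^iw^j-1)>0$. Let $a_nz^{i_n}w^{j_n}$ be that of $\xi\circ f^n$. Then $si_n+tj_n=k\lambda^n$. Both exponents are nonnegative in the local case, and at least $-O(\deg f^n)$ in the affine case. Hence $|i_n|+|j_n|=O(\lambda^n)$. Since $f_*\nu=\lambda\nu$, we have $a_{n+1}=a_nb^{i_n}c^{j_n}$, where $b$ and $c$ are the leading coefficients of $f^*z$ and $f^*w$. Thus $\log|a_n|=O(\lambda^n)$.

In cases~(ii) and~(iii), choose $z\in K$ with $\ord_Ez=1$; in case~(iii), take an equation of $E$ at $p$ and let $g$ be the constant map $p$. Write $\xi=z^kh$ and $f^*z=z^\lambda a$. Let $\Xi\subset E$ be the finite set consisting of the nodes, the indeterminacy points of $\hf$, and the points where $z$ is not an equation of $E$ or where $ah$ has a factor $a$ or $h$ that is not a unit. We claim that $g$ has an orbit $(p_j)$ with $\dist(p_j,\Xi)\ge\varepsilon^{j+1}$ for some $\varepsilon>0$.
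\begin{itemize}
\item In case~(iii), take $p_j=p$, which is not in $\Xi$.
\item If $\deg g\ge2$, then $g$ has infinitely many periodic orbits~\cite[\S14]{Mi}. Take one that avoids $\Xi$.
\item If $\deg g=1$, let $\Lambda\ge1$ be a Lipschitz constant for $g^{-1}$. The set of $p_0$ with $\dist(p_j,\Xi)<(2\Lambda)^{-j}$ has area $O(4^{-j})$. By the Borel--Cantelli lemma, almost every $p_0$ will do.
\end{itemize}
Near $p_0$, the function $\xi\circ f^n$ is $z^{k\lambda^n}$ times a unit whose value at $p_0$ is
\[
 a_n=h(p_n)\prod_{j<n}a(p_j)^{k\lambda^{n-1-j}}.
\]
The restrictions of $a$ and $h$ to $E$ are rational functions with zeros and poles in $\Xi$. So $\log|a(p_j)|$ and $\log|h(p_j)|$ are $O(j+1)$, and again $\log|a_n|=O(\lambda^n)$. Complete $z$ to coordinates $(z,w)$ at $p_0$, and put $S_\rho=\pi\{|z|=\rho,\ w=0\}$.
\end{proof}

\section{The affine case}\label{S-affine}

Two points need attention at infinity: $f_*\nu$ need not be centered, and $-\nu$ need not be comparable to the degree. Write $L=\sum b_EE$ on a model $X$. Identify the dual graph with $\Delta=\{\nu\in\Sigma:\nu(L)=1\}$. Its vertices are the valuations $\nu_E=\ord_E/b_E$, and we root it at $-\deg$, the vertex of the line at infinity.

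\subsection{An invariant subtree}
Let $K_X$ be the divisor of $dx\wedge dy$, and put $A(\nu)=\nu(K_X+D)$ for $\nu\in\Sigma$. Define
\[
 \Delta_1=\{\nu\in\Delta: A(\nu)\le0\text{ and }\nu(P)\le0\text{ for all }P\in R\setminus\{0\}\}.
\]

\begin{Lemma}\label{L-mono}
On $\Delta$, the functions $A$ and $\nu\mapsto\nu(P)$, $P\in R$, are nondecreasing as one moves away from the root. Hence $\Delta_1$ is a closed subtree containing the root.
\end{Lemma}

\begin{proof}
We use induction on the number of blowups. Blowing up a node changes nothing, since $K_X+D$ is preserved by pullback. Blowing up a free point of $E=\{z=0\}$ attaches at $\nu_E$ the monomial valuations $\nu_t$ with weights $(1/b_E,t)$, where $0\le t\le1/b_E$. A polynomial $P$ is a power of $z$ times a regular function, so $\nu_t(P)$ is nondecreasing. Moreover $A(\nu_t)=A(\nu_E)+t$, and $A$ is unchanged on the old graph. Finally, $A=-2$ at the root.
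\end{proof}

For $\phi,\psi\in K$, define $\{\phi,\psi\}$ by $d\phi\wedge d\psi=\{\phi,\psi\}\,dx\wedge dy$. If $(z,w)$ are local coordinates, then $\{z,w\}$ is a local equation of $-K_X$. For $\nu\in\Sigma$ we have
\begin{equation}\label{e-bracket}
 \nu(\{\phi,\psi\})\ge\nu(\phi)+\nu(\psi)-A(\nu).
\end{equation}
To see this, take adapted coordinates in which $\nu$ is monomial, and write
\[
 \{\phi,\psi\}=(z\phi_z\cdot w\psi_w-z\psi_z\cdot w\phi_w)\,\frac{\{z,w\}}{zw}.
\]
The derivations $z\partial_z$ and $w\partial_w$ do not decrease $\nu$, and the last factor has value $-A(\nu)$.

\begin{Lemma}\label{L-inv}
On a good model, the cone over $\Delta_1$ satisfies the hypotheses of Theorem~\ref{T-eigen}.
\end{Lemma}

\begin{proof}
Let $\nu\in\Delta_1$ and $\mu=f_*\nu$. Then $\mu\le0$ on $R\setminus\{0\}$. If $\mu$ were not centered, it would be trivial. Then $\nu$ would be trivial on $f^*K$, and hence on its algebraic extension $K$, which is absurd.

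By~\eqref{e-retr}, $r(\mu)\le0$ on $R\setminus\{0\}$. Take adapted coordinates $(z,w)$ at a point of the center of $\mu$. Since $\{f^*z,f^*w\}=Jf\cdot f^*\{z,w\}$, inequality~\eqref{e-bracket} gives
\[
 A(r(\mu))=\mu(K_X+D)\le\mu(zw)-\mu(\{z,w\})\le A(\nu)+\nu(Jf)\le0.\qedhere
\]
\end{proof}

\subsection{Comparison with the degree}
Give the edge $e$ between $E'$ and $E''$ the length $\ell_e=1/(b_{E'}b_{E''})$. Let $\alpha$ be the function on $\Delta$ that equals $1$ at the root, is affine on each edge, and drops by $\ell_e$ along $e$ as one moves away from the root. Blowing up a node leaves $\alpha$ unchanged, because the new curve has multiplicity $b_{E'}+b_{E''}$ in $L$.

\begin{Lemma}\label{L-deg}
\begin{itemize}
\item[(a)] For $\nu\in\Delta$ and $P\in R\setminus\{0\}$, we have $-\deg P\le\nu(P)\le-\alpha(\nu)\deg P$.
\item[(b)] If $\nu_E\in\Delta_1$ and $\alpha(\nu_E)=0$, then $A(\nu_E)<0$, and $\nu_E(P)=0$ for some nonconstant polynomial $P$.
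\end{itemize}
\end{Lemma}

\begin{proof}
The first inequality in~(a) follows from Lemma~\ref{L-mono}. For the second, by continuity and subdivision, we may assume $\nu=\nu_E$.

Let $e$ be an edge from $E'$ to $E''$, directed away from the root. Let $L_e$ be the part of $L$ supported on $E''$ and the components beyond it. The divisor $L$ has degree one on the root component and degree zero on the others. It follows that $L_e\cdot E'=b_{E''}$, that $L_e\cdot E''=-b_{E'}$, and that $L_e$ is orthogonal to the remaining components. Summing over the edges from the root to $E$, put
\[
 Z=b_E\Bigl(L-\sum\ell_eL_e\Bigr).
\]
The intersection numbers telescope, and $Z\cdot G=\ord_EG$ for every divisor $G$ supported on $D$. Furthermore
\begin{equation}\label{e-Z}
 Z-b_E\,\alpha(\nu_E)L=b_E\sum\ell_e(L-L_e)
\end{equation}
is effective, is supported on $D$, and does not contain $E$. Let $V$ be the closure in $X$ of the divisor of $P$ on $\C^2$. Since $\div P-V$ is supported on $D$, we have $Z\cdot V=-\ord_EP$. Also $L\cdot V=\deg P$. Intersecting~\eqref{e-Z} with $V$ proves~(a).

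For~(b), note that the components of $D$ form a basis of $\operatorname{Pic}X$, on which the intersection form is unimodular. So $Z$ has integer coefficients. By~\eqref{e-Z}, $Z^2=\ord_EZ=0$. Also $K_X\cdot Z=A(\ord_E)-1$, so Riemann--Roch gives
\[
 \chi(\cO_X(Z))=1+\tfrac12\bigl(1-A(\ord_E)\bigr).
\]
This is an integer and $A(\ord_E)\le0$. Hence $A(\ord_E)\le-1$ and $\chi\ge2$. Since $L$ is nef and $(K_X-Z)\cdot L=-3-b_E<0$, Serre duality gives $h^2(\cO_X(Z))=0$. So there is a nonconstant $P\in K$ with $\div P+Z\ge0$. It is a polynomial with $\ord_EP\ge0$, and equality holds because $\nu_E\in\Delta_1$.
\end{proof}

\subsection{Proof of Theorem A'}\label{S-Ap}
Take $\nu\in\Delta_1$ and $\lambda$ from Lemma~\ref{L-inv} and Theorem~\ref{T-eigen}. Applying Lemma~\ref{L-deg}(a) to the components of $f^n$ and using~\eqref{e-iter}, we get
\[
 \alpha(\nu)\deg f^n\le\lambda^n\le\deg f^n.
\]
If $\alpha(\nu)>0$, then $d_\infty=\lambda$ and alternative~(a) of the theorem holds.

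Suppose $\alpha(\nu)\le0$. We show that $f$ is conjugate to a skew product. The segment from the root to $\nu$ contains a point $\mu\in\Delta_1$ with $\alpha(\mu)=0$. It is rational, so after blowing up nodes it is a vertex. Let $P$ be given by Lemma~\ref{L-deg}(b). By~\eqref{e-bracket}, the nonzero derivation $\partial=\{P,\cdot\}$ of $R$ raises $\mu$ by at least $-A(\mu)>0$. Since $\mu\le0$ on nonzero polynomials, every polynomial is killed by a power of $\partial$.

Rentschler's theorem~\cite{Re} states that a nonzero derivation of $\C[x,y]$ with this property equals $h(x')\,\partial/\partial y'$, for some polynomial $h$ and some $x',y'$ with $\C[x',y']=\C[x,y]$. Its kernel is $\C[x']$, so $P\in\C[x']$. Then $\mu(P)=0$ forces $\mu(x')=0$. As $\mu\le\nu\le0$ on $R\setminus\{0\}$, the valuation $\nu$ is trivial on $\C[x']$. Hence $\nu(y')<0$ and $\nu=\nu(y')\deg_{y'}$. By~\eqref{e-retr},
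\[
 \nu(f^*x')\ge r(f_*\nu)(x')=\lambda\nu(x')=0,
\]
so $f^*x'\in\C[x']$, as claimed.

Conjugation changes $\deg f^n$ by bounded factors, and $d_\infty^n\le\deg f^n$ always holds by submultiplicativity. It thus remains to consider $f=(P(x),Q(x,y))$. Put $d_1=\deg P$, $d_2=\deg_yQ$ and $d=\max\{d_1,d_2\}$, so that $\deg f^n\ge d^n$. Let $k$ be the degree of the coefficient of $y^{d_2}$ in $Q$, and let $C=\deg Q$. The degree $e_n$ of the second component of $f^n$ satisfies
\[
 e_{n+1}\le\max\{d_2e_n+kd_1^n,\ (d_2-1)e_n+Cd_1^n\}.
\]
This gives $e_n=O(nd^n)$ in all cases, so $d_\infty=d$ is an integer. It gives $e_n=O(d^n)$, and hence~(a), unless $d_1=d_2$ and $k>0$. The latter condition is exactly~(b). Under it, the coefficient of $y^{d^n}$ in the second component of $f^n$ has degree $nkd^{n-1}$, so~(a) fails.\qed

\subsection{Proof of Theorem B'}
Since $f$ is not conjugate to a skew product, Section~\ref{S-Ap} shows that $\lambda=d_\infty>1$ and $\deg f^n=O(\lambda^n)$. Let $M_n$ be the maximum of $\log^+\|f^n\|$ on the closed unit ball. The maximum principle on lines through the origin gives
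\[
 \log^+\|f^n\|\le M_n+(\deg f^n)\log^+\|\cdot\|.
\]
Composing with $f$, we get $M_{n+1}\le M_n+M_1\deg f^n$, so $M_n=O(\lambda^n)$. The upper semicontinuous regularization $U$ of $\sup_{n\ge0}\lambda^{-n}\log^+\|f^n\|$ is therefore psh, and
\[
 \log^+\|\cdot\|\le U\le C(1+\log^+\|\cdot\|).
\]
As in Section~\ref{S-green}, $U\circ f\le\lambda U$, and $\lambda^{-n}U\circ f^n$ decreases to a psh function $U_\infty\ge0$ with $U_\infty\circ f=\lambda U_\infty$. In Lemma~\ref{L-lower} we now have $k<0$, so the lower bound there is positive for small $\rho$. By compactness, $U_\infty>0$ at some point of $S_\rho$.\qed

\begin{thebibliography}{GR21}

\bibitem[Ab]{Ab}
M.~Abboud.
\emph{On the dynamics of endomorphisms of affine surfaces}.
arXiv:2311.18381.

\bibitem[DF]{DF}
N.-B.~Dang and C.~Favre.
\emph{Spectral interpretations of dynamical degrees and applications}.
Ann. of Math. (2) \textbf{194} (2021), 299--359.

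\bibitem[FJ04]{FJ04}
C.~Favre and M.~Jonsson.
\emph{The valuative tree}.
Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FJ07]{FJ07}
C.~Favre and M.~Jonsson.
\emph{Eigenvaluations}.
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 309--349.

\bibitem[GR14]{GR14}
W.~Gignac and M.~Ruggiero.
\emph{Growth of attraction rates for iterates of a superattracting germ in dimension two}.
Indiana Univ. Math. J. \textbf{63} (2014), 1195--1234.

\bibitem[GR21]{GR21}
W.~Gignac and M.~Ruggiero.
\emph{Local dynamics of non-invertible maps near normal surface singularities}.
Mem. Amer. Math. Soc. \textbf{272} (2021), no.~1337.

\bibitem[Jo]{Jo}
M.~Jonsson.
\emph{Dynamics on Berkovich spaces in low dimensions}.
In Berkovich spaces and applications, Lecture Notes in Math. 2119, Springer, 2015, 205--366.

\bibitem[Mi]{Mi}
J.~Milnor.
\emph{Dynamics in one complex variable}.
Third edition, Ann. of Math. Studies 160, Princeton University Press, 2006.

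\bibitem[Re]{Re}
R.~Rentschler.
\emph{Op\'erations du groupe additif sur le plan affine}.
C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 384--387.

\bibitem[Sh]{Sh}
T.~Shibata.
\emph{Attraction rates of local endomorphisms of two-dimensional regular local rings}.
arXiv:2612.16557.

\end{thebibliography}

\end{document}
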